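\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathsf E}
\newcommand{\Pm}{\mathsf P}
\newcommand{\Qm}{\mathsf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{Two-Sided Sensitivity Bounds for Uncertainty Propagation\\ with Gaussian Random Fields}
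\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the distance between Gaussian input laws that governs uncertainty propagation. It is the least value, over all couplings, of $\sup_x(\E|g(x)-\tilde g(x)|^2)^{1/2}$, with the supremum outside the expectation. Every twice continuously differentiable forward map from $L^\infty$ to a Hilbert space with integrable derivatives is Lipschitz in this distance at the level of laws. For lognormal diffusion, the Wasserstein distance between the laws of the energy fields $\sqrt a\,\nabla u$, maximized over unit source terms, is bounded above and below by multiples of it. The constants depend only on bounds for the pointwise mean and variance. The sample paths need not be bounded: we show that a bounded mean and variance already rule out the Lavrentiev phenomenon almost surely, so that the equation is well posed. As consequences, output laws and risk functionals are Lipschitz in the Mat\'ern parameters, uniformly over all correlation lengths and smoothness indices, and we obtain the exact order of the truncation error of series expansions.
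\end{abstract}

\section{Introduction}

The law assigned to the coefficient of a differential equation in uncertainty quantification (UQ) is a model, fitted to few data and then approximated for computation. One therefore needs to know how far the law of the solution moves when this model is changed. The standard test case is
\begin{equation}\label{eq:pde}
-\nabla\cdot(\e^{g}\nabla u)=f\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
where $g$ is a Gaussian random field.

Ernst, Pichler and Sprungk \cite{EPS} bounded the $p$-Wasserstein distance between output laws, and the change in risk functionals, by the $2p$-Wasserstein distance between input laws in $L^\infty(D)$. They closed by asking for estimates in terms of the parameters of Mat\'ern covariances, so that the effect of estimating these parameters can be assessed. Their argument applies a deterministic stability estimate to each realization, as does the strong truncation analysis of Charrier \cite{Charrier}. This puts the supremum norm inside the expectation twice: the perturbation enters through moments of $\|g-\tilde g\|_\infty$, and the constant through moments of $\exp\|g\|_\infty$. Both degenerate for rough fields and for short correlation lengths.

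The well-posedness conditions reviewed and extended by Bachmayr et al.\ \cite{BCDM} likewise ensure bounded realizations. Weak truncation errors were estimated under regularity assumptions in \cite{Charrier} and by Charrier and Debussche \cite{CD}. Garbuno-Inigo et al.\ \cite{GHHH} compare Mat\'ern-type priors by coupling their series expansions. In homogenization, Clozeau, Gloria and Qi \cite{CGQ} prove annealed regularity estimates, in which the expectation is taken before the spatial norm, for stationary lognormal coefficients with an integrable, H\"older continuous covariance.

We show that the supremum norm of the realizations can be removed from both places. The relevant quantity is the \emph{pointwise Wasserstein distance}
\begin{equation}\label{eq:dstar}
d_*(\Pm,\Qm):=\inf_{g\sim\Pm,\ \tilde g\sim\Qm}\|g-\tilde g\|_*,\qquad
\|Z\|_*:=\esssup_{x\in D}\big(\E Z(x)^2\big)^{1/2}.
\end{equation}
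Let $w_f(g)=\e^{g/2}\nabla u\in L^2(D;\R^d)$ be the energy field of the solution of \eqref{eq:pde}. Our main result (Theorem~\ref{thm:main}) states that for \emph{all} Gaussian laws $\Pm,\Qm$ with pointwise mean at most $\mu$ in modulus and pointwise variance at most $\sigma^2$,
\begin{equation}\label{eq:main}
\tfrac19\e^{-\mu-2\sigma^2}d_*(\Pm,\Qm)\le\sup_{\|f\|_{H^{-1}}\le1}d_2\big((w_f)_*\Pm,(w_f)_*\Qm\big)\le(2+3\sigma)\,\e^{\mu/2+\sigma^2/4}d_*(\Pm,\Qm).
\end{equation}
Neither the regularity of the fields, nor the domain, nor its dimension appears. Three further results accompany this estimate.
\begin{enumerate}
\item Equation \eqref{eq:pde} has almost surely a unique solution of finite energy for every such law, even if the realizations are unbounded on every open set (Theorem~\ref{thm:well}). This is not a consequence of integrability of the coefficient. Zhikov \cite{Zhikov} constructed weights that lie, with their reciprocals, in every $L^r$, $r<\infty$, and for which smooth functions are not dense in the energy space; see \cite{ZS} for deterministic sufficient conditions.
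\item Lipschitz continuity in $d_*$ holds for any forward map into a Hilbert space that is $C^2$ on $L^\infty(D)$ with integrable derivatives (Theorem~\ref{thm:smooth}). The reason is Grothendieck's inequality.
\item For Mat\'ern laws, $d_*$ is bounded by an explicit expression in the parameters, uniformly over all correlation lengths and smoothness indices (Corollary~\ref{cor:matern}). This answers the question of \cite{EPS} for the output laws and for risk functionals (Corollary~\ref{cor:risk}).
\end{enumerate}
The upper bound also holds for $u$ in $W_0^{1,q}(D)$ for every $q<2$. In $H_0^1(D)$ we obtain constants depending only on $\mu$ and $\sigma$ when $\sigma^2<\pi/2$. For larger variances our $H_0^1$ estimate still uses $d_*$, but its constant involves moments of $\exp\|g\|_\infty$.

\paragraph{Outline of the paper.}
Section~\ref{sec:setting} introduces the distance and proves well-posedness. Section~\ref{sec:sens} contains the sensitivity estimates and applies them to Mat\'ern fields and to truncation. Section~\ref{sec:risk} treats risk functionals, and Section~\ref{sec:summary} summarizes. Two longer proofs are given in the appendices.

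\section{Partial Differential Equations With Gaussian Data}\label{sec:setting}

Throughout, $D\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain. We write $d_p$ for the $p$-Wasserstein distance and $S_*\Pm$ for the image of $\Pm$ under $S$.

\subsection{Gaussian Fields and the Pointwise Wasserstein Distance}

A Gaussian field is a Gaussian random element of $L^2(D)$. Finitely many jointly Gaussian fields can be realized on $\Omega=\R^{\mathbb N}$, with independent standard normal coordinates $\xi_j$, in the form
\begin{equation}\label{eq:series}
g=m+\langle h,\xi\rangle:=m+\sum_j\xi_jh_j,\qquad h=(h_j)\colon D\to\ell^2 .
\end{equation}
The covariance is $c(x,y)=\langle h(x),h(y)\rangle$. Put $\|h\|_\infty=\esssup_x|h(x)|_{\ell^2}$. We denote by $\G(\mu,\sigma)$ the class of Gaussian fields, and of their laws, with $\|m\|_\infty\le\mu$ and $\|h\|_\infty\le\sigma$. For these,
\begin{equation}\label{eq:mom}
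\|\e^{tg(x)}\|_{L^p(\Omega)}\le\e^{|t|\mu+pt^2\sigma^2/2}\qquad\text{for a.e.\ }x .
\end{equation}
The class is closed under convex combinations of jointly Gaussian fields. By the \emph{cell averages} of $g$ we mean its averages over the sets $Q\cap D$, where $Q$ runs through the dyadic cubes of a given generation. They take values in a finite-dimensional subspace of $L^\infty(D)$, belong to $\G(\mu,\sigma)$, and converge to $g$ in $L^2(\Omega\times D)$. Averaging does not increase $\|\cdot\|_*$.

Let $\Lambda$ be the set of probability densities on $D$ that are bounded and bounded away from zero. For $\lambda\in\Lambda$, let $d_2^\lambda$ be the $2$-Wasserstein distance for the norm $\|\cdot\|_\lambda$ of $L^2(\lambda\dd x)$.

\begin{lemma}[Minimax formula]\label{lem:minimax}
For $\Pm,\Qm\in\G(\mu,\sigma)$ we have $d_*(\Pm,\Qm)=\sup_{\lambda\in\Lambda}d_2^\lambda(\Pm,\Qm)$, and the infimum in \eqref{eq:dstar} is attained by a jointly Gaussian pair.
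\end{lemma}
\begin{proof}
The couplings $\gamma$ of $\Pm$ and $\Qm$ form a convex, weakly compact set. The function $I(\gamma,\lambda)=\int\|g-\tilde g\|_\lambda^2\dd\gamma$ is affine in each argument and lower semicontinuous in $\gamma$, and $\sup_\lambda I(\gamma,\lambda)=\|g-\tilde g\|_*^2$. The minimax theorem \cite{Fan} gives the formula and a minimizer. Replacing the minimizer by the Gaussian measure with the same mean and covariance changes neither the marginals nor $I$.
\end{proof}

Thus $d_*$ is a metric, and each $d_2^\lambda$ is given by the closed formula of Gelbrich \cite{Gelbrich}. Distances of this type occur in other contexts: see Gray, Neuhoff and Shields \cite{GNS} for stationary sequences and Kretschmann, Schlingemann and Werner \cite{KSW} for completely positive maps.

\subsection{Dependence on Data}

Let $\Hc=L^2(D;\R^d)$, with norm $\|\cdot\|$. We norm $W_0^{1,q}(D)$ by $\|\nabla v\|_{L^q}$ and write $f\in H^{-1}(D)$ as $f=-\nabla\cdot F$ with $\|F\|=\|f\|_{H^{-1}}$. Call a deterministic $g$ \emph{admissible} if $\e^{|g|}\in L^1(D)$ and $\e^{-g/2}F\in\Hc$. A \emph{finite energy solution} of \eqref{eq:pde} is a function $u\in W_0^{1,1}(D)$ with $\int\e^g|\nabla u|^2<\infty$ that solves the equation in the sense of distributions.

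Two subspaces of $\Hc$ are associated with $g$:
\[
V_-(g):=\overline{\e^{g/2}\nabla C_c^\infty(D)}\ \subseteq\ V_+(g):=\Hc\cap\e^{g/2}\nabla W_0^{1,1}(D).
\]
The second is closed because multiplication by $\e^{-g/2}$ maps $\Hc$ continuously into $L^1$. For $b\in L^\infty(D)$ we have $V_\pm(g+b)=\e^{b/2}V_\pm(g)$. Since $D$ is Lipschitz, $V_-(0)=V_+(0)$. Let $\Pi_\pm(g)$ be the orthogonal projections onto these spaces, and set
\[
w_\pm(g):=\Pi_\pm(g)\big(\e^{-g/2}F\big).
\]
A function $u\in W_0^{1,1}(D)$ is a finite energy solution exactly when $w=\e^{g/2}\nabla u$ lies in $V_+(g)$ and $w-\e^{-g/2}F\perp V_-(g)$. Both $w_+$ and $w_-$ therefore give solutions, and the solution is unique if and only if $V_-(g)=V_+(g)$.

The space $V_-(g)$ is the closed span of countably many vectors $\e^{g/2}\nabla v_n$. By the Hahn--Banach theorem and separability, $\nabla W_0^{1,1}(D)$ is the annihilator in $L^1$ of countably many bounded divergence-free fields $J_n$. Hence $V_+(g)^\perp$ is the closed span of the $\e^{-g/2}J_n$. Gram--Schmidt orthogonalization now shows that $w_\pm$ are measurable in $g$.

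In the next two lemmas we fix one of the two signs and omit it. The first is a form of the series of Eyre and Milton \cite{EM}.

\begin{lemma}[Expansion]\label{lem:exp}
Let $g$ be admissible and $R=I-2\Pi(g)$. For $b\in L^\infty(D)$,
\begin{equation}\label{eq:EM}
w(g+b)=\sech(b/2)\sum_{n\ge0}\big(R\tanh(b/2)\big)^nw(g).
\end{equation}
\end{lemma}
\begin{proof}
Put $X=\e^{-b/2}w(g+b)$ and $Y=\e^{b/2}w(g+b)$. Then $X\in V(g)$ and $Y-\e^{-g/2}F\perp V(g)$. Hence $RX=-X$ and $RY=Y-2w(g)$. The vector $v=(X+Y)/2=\cosh(b/2)w(g+b)$ satisfies $(Y-X)/2=\tanh(b/2)v$, so $v=w(g)+R\tanh(b/2)v$. Since $R$ is an isometry and $\|\tanh(b/2)\|_\infty<1$, the Neumann series converges.
\end{proof}

Insert the Taylor series of $\sech$ and $\tanh$ into \eqref{eq:EM}. The part of degree $n$ in $b$ is a linear combination of \emph{words} $T_0bT_1b\cdots bT_nw(g)$ with $T_l\in\{I,R\}$. The absolute values of its coefficients sum to at most $A_n$, where
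\begin{equation}\label{eq:A}
A(s)=\sum_{n\ge0}A_ns^n:=\frac{\sec(s/2)}{1-\tan(s/2)}=\frac1{\sqrt{1-\sin s}},\qquad0\le s<\frac\pi2 .
\end{equation}
In particular, $b\mapsto w(g+b)$ is real analytic on $L^\infty(D)$.

The key estimate lets the perturbation depend on the point at which the solution is observed. Fix a measurable partition $D_1,\dots,D_N$ of $D$. Say that a family $\bb=(b_1,\dots,b_N)$ in $L^\infty(D)$ has \emph{size at most} $\kappa$ if $b_i=\langle\theta_i,h\rangle$ with finitely supported $\theta_i\in\ell^2$ and $\max_i|\theta_i|\,\|h\|_\infty\le\kappa$. A constant family $(b,\dots,b)$ has size at most $\|b\|_\infty$. Define
\[
W_g(\bb):=\sum_{i=1}^N1_{D_i}\,w(g+b_i).
\]

\begin{lemma}[Diagonal estimate]\label{lem:diag}
Let $k\ge0$. If $\bb$ has size at most $\kappa<\pi/2$ and $\bb^1,\dots,\bb^k$ have sizes at most $\kappa_1,\dots,\kappa_k$, then the $k$th derivative of $W_g$ satisfies
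\[
\big\|W_g^{(k)}(\bb)[\bb^1,\dots,\bb^k]\big\|\le A^{(k)}(\kappa)\,\kappa_1\cdots\kappa_k\,\|w(g)\|.
\]
\end{lemma}
\begin{proof}
Consider a word of length $n$ whose $l$th letter is taken from a family $b^l_i=\langle\theta_i^l,h^l\rangle$. For $\mathbf j=(j_1,\dots,j_n)$ let $y_{\mathbf j}=T_0h^1_{j_1}T_1\cdots h^n_{j_n}T_nw(g)$. We have $\sum_j\|h_jy\|^2\le\|h\|_\infty^2\|y\|^2$ for every $y\in\Hc$. Summing over $j_1$, then over $j_2$, and so on, gives
\[
\sum_{\mathbf j}\|y_{\mathbf j}\|^2\le\|w(g)\|^2\prod_l\|h^l\|_\infty^2 .
\]
On $D_i$ the word equals $\sum_{\mathbf j}\theta^1_{i,j_1}\cdots\theta^n_{i,j_n}y_{\mathbf j}$. By the Cauchy--Schwarz inequality at each point,
\[
\sum_i\big\|1_{D_i}T_0b_i^1T_1\cdots b_i^nT_nw(g)\big\|^2\le\prod_l\max_i|\theta_i^l|^2\sum_{\mathbf j}\|y_{\mathbf j}\|^2 .
\]
So the pieced-together word has norm at most $\|w(g)\|$ times the product of the sizes of its letters. Since $\|b_i\|_\infty\le\kappa<\pi/2$, the power series may be differentiated term by term. The $k$th derivative of a word of length $n$ is a sum of $n!/(n-k)!$ words, and summation with the weights $A_n$ gives the claim.
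\end{proof}

With $N=1$ and $\bb=0$ we obtain, for the derivatives in bounded directions,
\begin{equation}\label{eq:der}
\|w'(g)\|\le\tfrac12\|w(g)\|,\qquad\|w''(g)\|\le\tfrac34\|w(g)\|.
\end{equation}

\subsection{Random Data and Well-Posedness}

A field $g\in\G(\mu,\sigma)$ is almost surely admissible by \eqref{eq:mom}. Since $\|w_\pm(g)\|^2\le\int\e^{-g}|F|^2$, Minkowski's inequality gives
\begin{equation}\label{eq:energy}
\|w_\pm(g)\|_{L^p(\Omega;\Hc)}\le\e^{\mu/2+p\sigma^2/8}\|f\|_{H^{-1}},\qquad p\ge2 .
\end{equation}
The next result says that the energy cannot concentrate where a Gaussian field is large.

\begin{proposition}[Exponential integrability]\label{prop:expint}
Let $g\in\G(\mu,\sigma)$ be as in \eqref{eq:series}, and let $Y=\langle\theta,\xi\rangle$ with $\|\theta\|_\infty\le\tau$ and $\tau\sigma<\pi/2$. Then
\[
\E\int_D\e^{Y}|w_\pm(g)|^2\dd x\le\frac{\e^{\tau^2/2}}{1-\sin(\tau\sigma)}\,\E\|w_\pm(g)\|^2 .
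\]
\end{proposition}
\begin{proof}
Suppose first that $\theta$ equals a finitely supported vector $\theta_i$ on each set $D_i$ of a finite partition. The shift $\xi\mapsto\xi+\theta_i$ changes $g$ into $g+b_i$ with $b_i=\langle\theta_i,h\rangle$. The Cameron--Martin formula yields
\begin{equation}\label{eq:CM}
\E\int_D\e^Y|w_\pm(g)|^2\dd x=\sum_i\e^{|\theta_i|^2/2}\,\E\|1_{D_i}w_\pm(g+b_i)\|^2\le\e^{\tau^2/2}\,\E\|W_g(\bb)\|^2 .
\end{equation}
Apply Lemma~\ref{lem:diag} with $k=0$. A general $\theta$ is the limit in $L^2(D;\ell^2)$ of such step functions with the same bound. The corresponding fields converge to $Y$ almost everywhere along a subsequence, and Fatou's lemma applies.
\end{proof}

\begin{theorem}[Well-posedness under a variance bound]\label{thm:well}
Let $g\in\G(\mu,\sigma)$ with arbitrary $\mu,\sigma<\infty$. Then $V_-(g)=V_+(g)$ almost surely. For each $f\in H^{-1}(D)$, equation \eqref{eq:pde} has almost surely exactly one finite energy solution $u(g)$, and $u(g)\in L^p(\Omega;W_0^{1,q}(D))$ for all $p<\infty$ and $1\le q<2$.
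\end{theorem}
\begin{proof}
Choose $n$ with $\sigma^2/n<\pi/2$ and put $g_k=kg/n$. We prove $V_-(g_k)=V_+(g_k)$ almost surely by induction on $k=0,\dots,n$. The case $k=0$ was noted above.

Assume the claim for $k-1$. Let $F$ be the indicator of a dyadic cell times a coordinate vector, and set
\[
y=w_+(g_k)-w_-(g_k)\in V_+(g_k)\cap V_-(g_k)^\perp .
\]
Proposition~\ref{prop:expint}, applied to $g_k$ with $Y=\pm(g-m)/n$, shows that $\int\e^{|g|/n}|y|^2<\infty$ almost surely. Thus $y_1=\e^{-g/(2n)}y$ and $y_2=\e^{g/(2n)}y$ lie in $\Hc$. By the definition of the two spaces, $y_1\in V_+(g_{k-1})$ and $y_2\perp V_-(g_{k-1})$. The induction hypothesis gives $\|y\|^2=\langle y_1,y_2\rangle=0$. There are countably many such $F$, and the vectors $\e^{-g_k/2}F$ span a dense subspace of $\Hc$. Hence $\Pi_+(g_k)=\Pi_-(g_k)$ almost surely.

Existence and uniqueness follow. With $1/q=1/2+1/r$, multiplication by $\e^{-g/2}$ maps $\Hc$ into $L^q$ with norm $\|\e^{-g/2}\|_{L^r}$. So $u\in W_0^{1,q}(D)$, and the moments are finite by \eqref{eq:mom} and \eqref{eq:energy}.
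\end{proof}

From now on we write $w(g)$, or $w_f(g)$, for the common value of $w_\pm(g)$, and similarly $u_f(g)$.

\begin{lemma}[Continuity]\label{lem:cont}
If $g_n,g\in\G(\mu,\sigma)$ and $g_n\to g$ in $L^2(\Omega\times D)$, then $w(g_n)\to w(g)$ in $L^p(\Omega;\Hc)$ and $u(g_n)\to u(g)$ in $L^p(\Omega;W_0^{1,q}(D))$ for all $p<\infty$ and $q<2$.
\end{lemma}
\begin{proof}
By \eqref{eq:mom} and Vitali's theorem, $\e^{\pm g_n/2}\to\e^{\pm g/2}$ in every $L^s(\Omega\times D)$, $s<\infty$, and $\e^{-g_n/2}F\to\e^{-g/2}F$ in $L^2(\Omega;\Hc)$. Every subsequence has a further subsequence along which these limits hold almost surely in $L^2(D)$.

Along it, each vector $\e^{g/2}\nabla v$ with $v\in C_c^\infty(D)$ is the limit of $\e^{g_n/2}\nabla v\in V(g_n)$. Each vector $\e^{-g/2}J$ with $J$ bounded and divergence-free is the limit of $\e^{-g_n/2}J\in V(g_n)^\perp$. By Theorem~\ref{thm:well}, these two kinds of vectors span a dense subspace of $\Hc$. Hence $\Pi(g_n)\to\Pi(g)$ strongly and $w(g_n)\to w(g)$ almost surely. The bound \eqref{eq:energy} and H\"older's inequality finish the proof.
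\end{proof}

\section{Sensitivity of Uncertainty Propagation}\label{sec:sens}

\subsection{Sensitivity for Smooth Forward Maps}

Let $\X$ be $L^\infty(D)$ or $C(\overline D)$, and let $\U$ be a real Hilbert space. Gaussian vectors in $\X$ are understood to take values in a separable subspace.

We use two forms of Grothendieck's theorem; see Pisier \cite{Pisier}. For a bounded linear map $T\colon\X\to\U$, a bounded bilinear form $B$ on $\X$, and finite sequences $\alpha=(\alpha_j)$, $\beta=(\beta_j)$ in $\X$,
\begin{align}
\Big(\sum_j\|T\alpha_j\|^2\Big)^{1/2}&\le\sqrt{\pi/2}\,\|T\|\,\|\alpha\|_\infty,\label{eq:G1}\\
\Big|\sum_jB(\alpha_j,\beta_j)\Big|&\le K_G\|B\|\,\|\alpha\|_\infty\|\beta\|_\infty,\qquad K_G<1.783.\label{eq:G2}
\end{align}
Testing with unit vectors extends \eqref{eq:G2} to $\U$-valued $B$. For such $B$ we also have
\begin{equation}\label{eq:G3}
\Big(\sum_{j,k}\|B(\alpha_j,\beta_k)\|^2\Big)^{1/2}\le\frac\pi2\,\|B\|\,\|\alpha\|_\infty\|\beta\|_\infty .
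\end{equation}
This is a case of a result of Bombal et al.\ \cite{BPV}. It follows by applying \eqref{eq:G1} first to $B(\cdot,b)$ and then to the map $b\mapsto(B(\alpha_j,b))_j$.

We also use Meyer's inequality \cite[Proposition~1.5.7]{Nualart}. If $U\in C^1(\R^N;\U^N)$ and $\delta U:=\sum_j(\xi_jU_j-\partial_jU_j)$, then under the standard Gaussian measure
\begin{equation}\label{eq:Meyer}
\|\delta U\|_{L^p}\le c_p\big(\|U\|_{L^p}+\|\nabla U\|_{L^p}\big),\qquad1<p<\infty.
\end{equation}
Here $U$ and $\nabla U$ carry Hilbert--Schmidt norms, $c_p$ depends only on $p$, and $c_2=1$.

\begin{theorem}[Smooth forward maps]\label{thm:smooth}
Let $S\colon\X\to\U$ be twice continuously Fr\'echet differentiable and $1<p<\infty$. Let $g,\tilde g$ be jointly Gaussian vectors in $\X$ with pointwise variances at most $\sigma^2$. Put $g_t=(1-t)g+t\tilde g$ and $M_k=\sup_{0\le t\le1}(\E\|S^{(k)}(g_t)\|^p)^{1/p}$. Then
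\[
\|S(g)-S(\tilde g)\|_{L^p(\Omega;\U)}\le C_p\,(M_1+\sigma M_2)\,\|g-\tilde g\|_*,
\]
where $C_p$ depends only on $p$, and one may take $C_2=4$.
\end{theorem}
\begin{proof}
Fix $t$ and let $\varepsilon=\|g-\tilde g\|_*$. Expand
\[
Z:=\tilde g-g=z_0+\sum_{j\ge1}\xi_jz_j,\qquad g_t=m_t+\sum_{j\ge1}\xi_jh_j,
\]
with almost sure convergence in $\X$ \cite[Theorem~3.5.1]{Bogachev}. Then $\|z_0\|_\infty\le\varepsilon$, $\|(z_j)_{j\ge1}\|_\infty\le\varepsilon$ and $\|h\|_\infty\le\sigma$.

Regard $U_j=S'(g_t)z_j$, $1\le j\le N$, as functions of $\xi_1,\dots,\xi_N$, with the other variables frozen. Then $\partial_kU_j=S''(g_t)[z_j,h_k]$, and
\[
S'(g_t)\sum_{j=1}^N\xi_jz_j=\delta U+\sum_{j=1}^NS''(g_t)[z_j,h_j].
\]
By \eqref{eq:G2}, the last sum has norm at most $K_G\sigma\varepsilon\|S''(g_t)\|$. By \eqref{eq:G1} and \eqref{eq:G3},
\[
\|U\|\le\sqrt{\pi/2}\,\varepsilon\|S'(g_t)\|,\qquad\|\nabla U\|\le(\pi/2)\,\sigma\varepsilon\|S''(g_t)\|.
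\]
Apply \eqref{eq:Meyer}, integrate over the frozen variables, add the term $S'(g_t)z_0$, and let $N\to\infty$ by Fatou's lemma. This gives
\[
\|S'(g_t)Z\|_{L^p(\Omega;\U)}\le\Big[\big(1+c_p\sqrt{\pi/2}\big)M_1+\big(c_p\pi/2+K_G\big)\sigma M_2\Big]\varepsilon .
\]
Integration over $t\in[0,1]$ proves the theorem.
\end{proof}

\begin{corollary}[Lipschitz continuity of laws]\label{cor:smooth}
Suppose in addition that $\|S'(g)\|,\|S''(g)\|\le C_S(\|g\|_\infty)$ with $C_S$ nondecreasing. Let $\Pm,\Qm\in\G(\mu,\sigma)$ be laws of Gaussian vectors in $\X$, under each of which $\E\,C_S(\|g\|_\infty)^p\le M^p$. Then
\[
d_p(S_*\Pm,S_*\Qm)\le2C_p(1+\sigma)M\,d_*(\Pm,\Qm).
\]
\end{corollary}
\begin{proof}
Use the coupling from Lemma~\ref{lem:minimax} and the bound $\|g_t\|_\infty\le\max(\|g\|_\infty,\|\tilde g\|_\infty)$.
\end{proof}

The corollary covers, for instance, the parabolic counterpart of \eqref{eq:pde} with $\U=L^2(0,T;H_0^1(D))$. There the energy estimate for complex coefficients and Cauchy's inequalities give $C_S(r)=C\e^{Cr}$. No smaller distance can serve for all smooth maps, since the embeddings of $\X$ into $L^2(\lambda\dd x)$ recover $d_*$ by Lemma~\ref{lem:minimax}.

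\begin{example}[The hypotheses are needed]
Divide $D=(0,1)$ into $N$ equal cells. Let $g$ have independent standard normal values on them, and let $\tilde g=g/2$. Then $\|g-\tilde g\|_*=1/2$, while $\E\|g\|_\infty-\E\|\tilde g\|_\infty\to\infty$ as $N\to\infty$. So the theorem fails for the Lipschitz functional $\|\cdot\|_\infty$, and for the identity map with values in $L^\infty(D)$.

Next let $g=0$, and let $\tilde g$ be $\log N$ times the indicator of a uniformly chosen cell. The map $S(g)=\log\int\e^g$ has $\|S'\|,\|S''\|\le1$. Here $\|g-\tilde g\|_*\to0$, but $S(\tilde g)-S(g)=\log(2-1/N)$. So the theorem fails for non-Gaussian inputs.
\end{example}

\subsection{Two-Sided Bounds for Lognormal Diffusion}

The derivative bounds \eqref{eq:der} involve only the energy. This removes the supremum norm from the constants.

\begin{theorem}[Strong stability]\label{thm:strong}
Let $g,\tilde g\in\G(\mu,\sigma)$ be jointly Gaussian, $\|f\|_{H^{-1}}\le1$, $2\le p<\infty$ and $\varepsilon=\|g-\tilde g\|_*$.
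\begin{enumerate}
\item $\|w(g)-w(\tilde g)\|_{L^p(\Omega;\Hc)}\le C_p\big(\tfrac12+\tfrac34\sigma\big)\e^{\mu/2+p\sigma^2/8}\,\varepsilon$.
\item For $1\le q<2$, $\|u(g)-u(\tilde g)\|_{L^p(\Omega;W_0^{1,q})}\le C(p,q,\mu,\sigma,|D|)\,\varepsilon$.
\item If $\sigma^2<\pi/2$, then $u(g)\in L^2(\Omega;H_0^1)$ and $\|u(g)-u(\tilde g)\|_{L^2(\Omega;H_0^1)}\le C(\mu,\sigma)\,\varepsilon$.
\item If $g,\tilde g$ are Gaussian vectors in $L^\infty(D)$ with $\E\e^{p\|g\|_\infty},\E\e^{p\|\tilde g\|_\infty}\le M^p$, then, for any $\sigma$, $\|u(g)-u(\tilde g)\|_{L^p(\Omega;H_0^1)}\le4C_p(1+\sigma)M\varepsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For the cell averages of $g$ and $\tilde g$, this follows from Theorem~\ref{thm:smooth} with $S=w$, together with \eqref{eq:der} and \eqref{eq:energy}. Lemma~\ref{lem:cont} allows us to pass to the limit.

(ii) We have
\begin{equation}\label{eq:split}
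\nabla u(g)-\nabla u(\tilde g)=\e^{-g/2}\big(w(g)-w(\tilde g)\big)+\big(\e^{-g/2}-\e^{-\tilde g/2}\big)w(\tilde g)
\end{equation}
and $|\e^{-g/2}-\e^{-\tilde g/2}|\le\frac12|g-\tilde g|\max(\e^{-g/2},\e^{-\tilde g/2})$. Every $L^s(\Omega)$-norm of the Gaussian variable $g(x)-\tilde g(x)$ is at most $C(s)\varepsilon$. Apply H\"older's inequality in $x$ with $1/q=1/2+1/r$ and the Cauchy--Schwarz inequality on $\Omega$. Then use (i) and \eqref{eq:energy} with exponent $2p$, and \eqref{eq:mom}.

(iii) See Appendix~\ref{app:H1}.

(iv) Differentiate $\nabla u(g+b)=\e^{-g/2}\e^{-b/2}w(g+b)$ at $b=0$ and use \eqref{eq:der}. For $k=1,2$, $q\le2$ and $1/q=1/2+1/r$ this gives
\begin{equation}\label{eq:uder}
\|u^{(k)}(g)[b_1,\dots,b_k]\|_{W_0^{1,q}}\le2\|\e^{-g/2}\|_{L^r}\|w(g)\|\prod_l\|b_l\|_\infty .
\end{equation}
For $q=2$ the constant is at most $2\e^{\|g\|_\infty}$, and Theorem~\ref{thm:smooth} applies with $M_1,M_2\le4M$.
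\end{proof}

\begin{proposition}[Lower bounds]\label{prop:lower}
Let $S_f$ be either $w_f$, with values in $\Hc$, or $u_f$, with distances measured in the $H_0^1$-norm and allowed to be infinite. Put $c_0=\frac19\e^{-\mu-2\sigma^2}$. For $\Pm,\Qm\in\G(\mu,\sigma)$, and for jointly Gaussian $g,\tilde g\in\G(\mu,\sigma)$,
\[
\sup_{\|f\|_{H^{-1}}\le1}d_2\big((S_f)_*\Pm,(S_f)_*\Qm\big)\ge c_0\,d_*(\Pm,\Qm),\qquad
\sup_{\|f\|_{H^{-1}}\le1}\big(\E\|S_f(g)-S_f(\tilde g)\|^2\big)^{1/2}\ge c_0\|g-\tilde g\|_* .
\]
\end{proposition}

The proof is in Appendix~\ref{app:lower}. Combining the two statements gives our main result.

\begin{theorem}[Two-sided Wasserstein sensitivity]\label{thm:main}
For all $\mu,\sigma<\infty$, all $\Pm,\Qm\in\G(\mu,\sigma)$ and all $2\le p<\infty$,
\[
c_0\,d_*(\Pm,\Qm)\le\sup_{\|f\|_{H^{-1}}\le1}d_p\big((w_f)_*\Pm,(w_f)_*\Qm\big)\le C_p\big(\tfrac12+\tfrac34\sigma\big)\e^{\mu/2+p\sigma^2/8}\,d_*(\Pm,\Qm).
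\]
For the laws of $u_f$, the upper bound holds in $W_0^{1,q}(D)$, $q<2$, with the constant of Theorem~\ref{thm:strong}(ii). Both bounds hold in $H_0^1(D)$ in the situations, and with the upper constants, of Theorem~\ref{thm:strong}(iii) (for $p=2$) and (iv).
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:strong} to the coupling from Lemma~\ref{lem:minimax}. The lower bounds follow from Proposition~\ref{prop:lower} and $d_p\ge d_2$.
\end{proof}

The case $p=2$ is \eqref{eq:main}. The lower bound concerns the worst source term; for one fixed source the output laws may be closer.

\subsection{Sensitivity With Respect to Mat\'ern Parameters}

The Mat\'ern covariance with standard deviation $s$, correlation length $\ell>0$ and smoothness $\nu>0$ is
\[
c(x,y)=s^2\,\frac{2^{1-\nu}}{\Gamma(\nu)}\,z^\nu K_\nu(z),\qquad z=\sqrt{2\nu}\,|x-y|/\ell .
\]

\begin{corollary}[Mat\'ern fields]\label{cor:matern}
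Let $\Pm,\Qm$ have bounded means $m,\tilde m$ and Mat\'ern parameters $(s,\ell,\nu)$ and $(\tilde s,\tilde\ell,\tilde\nu)$. Then
\begin{equation}\label{eq:matern}
d_*(\Pm,\Qm)\le\|m-\tilde m\|_\infty+|s-\tilde s|+\min(s,\tilde s)\Big(\sqrt{\tfrac d2}\,\Big|\log\frac\ell{\tilde\ell}\Big|+\frac12\Big|\log\frac\nu{\tilde\nu}\Big|\Big).
\end{equation}
Hence the laws of $w_f$, and of $u_f$ in $W_0^{1,q}(D)$ for $q<2$, are Lipschitz functions of $(m,s,\log\ell,\log\nu)$ on $\{\|m\|_\infty\le\mu,\ s\le\sigma\}$, with no restriction on $\ell$ or $\nu$.
\end{corollary}
\begin{proof}
The normalized spectral density $k$ is the Student density of $G/(\ell\sqrt T)$. Here $G$ is standard normal in $\R^d$, and $T$ is an independent gamma variable with shape and rate $\nu$. Realize both fields with the same two independent white noises $B_1,B_2$:
\[
g(x)=m(x)+s\int_{\R^d}\sqrt{k(\zeta)}\,\big(\cos(\zeta\cdot x)\,B_1(\mathrm d\zeta)+\sin(\zeta\cdot x)\,B_2(\mathrm d\zeta)\big),
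\]
and likewise for $\tilde g$. Then
\[
\|g-\tilde g\|_*\le\|m-\tilde m\|_\infty+|s-\tilde s|+\min(s,\tilde s)\,\big\|k^{1/2}-\tilde k^{1/2}\big\|_{L^2}.
\]
The Hellinger distance in the last term does not increase under measurable maps, so it is at most that between the laws of $(G/\ell,T)$ and $(G/\tilde\ell,\tilde T)$. Along a smooth family it is at most half the integral of the square root of the Fisher information. The information of $G/\ell$ about $\log\ell$ is $2d$. The information of $T$ about $\nu$ is $\sum_{j\ge0}(\nu+j)^{-2}-\nu^{-1}\le\nu^{-2}$. Changing one parameter at a time gives \eqref{eq:matern}.
\end{proof}

No such uniform bound holds for the Wasserstein distance in $L^\infty(D)$. For centered fields that differ only in $s$, that distance is at least $|s-\tilde s|$ times the expected supremum of the unit-variance field, which diverges as $\ell\to0$.

\subsection{Sensitivity With Respect to Truncation}

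Expectations of smooth quantities of interest are Lipschitz in the covariance itself. The appropriate norm is the Schur multiplier norm
\[
\|k\|_{\mathrm S}:=\inf\big\{\|\alpha\|_\infty\|\beta\|_\infty:\ k(x,y)=\langle\alpha(x),\beta(y)\rangle,\ \ \alpha,\beta\colon D\to\ell^2\big\}.
\]

\begin{proposition}[Weak stability]\label{prop:weak}
Let $1\le q<2$ and $\|f\|_{H^{-1}}\le1$. Let $\phi\in C^2(W_0^{1,q}(D))$ satisfy $\|\phi'\|,\|\phi''\|\le1$. If $g,\tilde g\in\G(\mu,\sigma)$ have means $m,\tilde m$ and covariances $c,\tilde c$, then
\[
|\E\phi(u(g))-\E\phi(u(\tilde g))|\le C(q,\mu,\sigma,|D|)\big(\|m-\tilde m\|_\infty+\|c-\tilde c\|_{\mathrm S}\big).
\]
\end{proposition}
\begin{proof}
Cell averaging increases neither term on the right. By Lemma~\ref{lem:cont} we may therefore assume that both fields are constant on each of $N$ cells. Then $\Psi=\phi\circ u$ is a $C^2$ function on $\R^N$ whose derivatives grow at most exponentially. Let $g_t\in\G(\mu,\sigma)$ have mean $(1-t)m+t\tilde m$ and covariance $(1-t)c+t\tilde c$. The Gaussian interpolation formula reads
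\[
\E\Psi(\tilde g)-\E\Psi(g)=\int_0^1\E\Big[\Psi'(g_t)(\tilde m-m)+\frac12\sum_{i,k}\partial_i\partial_k\Psi(g_t)\,(\tilde c-c)_{ik}\Big]\dd t .
\]
By \eqref{eq:G2}, the double sum is at most $K_G\|\Psi''(g_t)\|\,\|c-\tilde c\|_{\mathrm S}$ in modulus. By \eqref{eq:uder}, \eqref{eq:mom} and \eqref{eq:energy}, $\E\|\Psi'(g_t)\|$ and $\E\|\Psi''(g_t)\|$ are bounded in terms of $q,\mu,\sigma$ and $|D|$.
\end{proof}

\begin{corollary}[Truncation]\label{cor:trunc}
Let $g\in\G(\mu,\sigma)$ have an expansion \eqref{eq:series}, let $g_K$ keep its first $K$ terms, and put $\varepsilon_K^2=\|\sum_{j>K}h_j^2\|_\infty$. Then
\[
c_0\,\varepsilon_K\le\sup_{\|f\|_{H^{-1}}\le1}\|w_f(g)-w_f(g_K)\|_{L^2(\Omega;\Hc)}\le(2+3\sigma)\e^{\mu/2+\sigma^2/4}\,\varepsilon_K ,
\]
and $|\E\phi(u(g))-\E\phi(u(g_K))|\le C\varepsilon_K^2$ for $\phi$ and $f$ as in Proposition~\ref{prop:weak}.
\end{corollary}
\begin{proof}
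We have $\|g-g_K\|_*=\varepsilon_K$, and the difference of the covariances is $\sum_{j>K}h_j(x)h_j(y)$, which has Schur norm at most $\varepsilon_K^2$. Apply Theorem~\ref{thm:strong} and Propositions~\ref{prop:lower} and~\ref{prop:weak}.
\end{proof}

The doubling of the order in the weak error is known from \cite{Charrier,CD} under regularity assumptions. Here nothing is assumed about the derivatives of the $h_j$. For the Karhunen--Lo\`eve expansion of a covariance that is continuous on $\overline D\times\overline D$, Mercer's theorem gives $\varepsilon_K\to0$.

\section{Sensitivity of Risk Functionals}\label{sec:risk}

Let $\mathcal R$ be a law-invariant risk functional with
\begin{equation}\label{eq:risk}
|\mathcal R(X)-\mathcal R(Y)|\le C_{\mathcal R}\|X-Y\|_{L^p}
\end{equation}
for some $2\le p<\infty$. Every coherent risk functional that is finite on $L^p$ satisfies \eqref{eq:risk}, since it is continuous \cite{RS} and sublinear. For the average value-at-risk at level $\alpha$ one may take $C_{\mathcal R}=(1-\alpha)^{-1/p}$.

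\begin{corollary}[Risk]\label{cor:risk}
Let $\phi$ be $C_\phi$-Lipschitz on $W_0^{1,q}(D)$, $1\le q<2$. Let $(g,f)\sim\Pm\otimes\Pm_f$ and $(\tilde g,\tilde f)\sim\Qm\otimes\Qm_f$, where $\Pm,\Qm\in\G(\mu,\sigma)$ and the source laws have finite $p$th moments in $H^{-1}(D)$. Then
\[
\big|\mathcal R\big(\phi(u_f(g))\big)-\mathcal R\big(\phi(u_{\tilde f}(\tilde g))\big)\big|\le C\,C_{\mathcal R}C_\phi\Big(\|f\|_{L^p(\Omega;H^{-1})}\,d_*(\Pm,\Qm)+d_p(\Pm_f,\Qm_f)\Big),
\]
where $C=C(p,q,\mu,\sigma,|D|)$.
\end{corollary}
\begin{proof}
Couple the coefficients as in Lemma~\ref{lem:minimax}, and independently couple the sources optimally. By linearity,
\[
u_f(g)-u_{\tilde f}(\tilde g)=\big(u_f(g)-u_f(\tilde g)\big)+u_{f-\tilde f}(\tilde g).
\]
Condition on $(f,\tilde f)$. Bound the first term by Theorem~\ref{thm:strong}(ii), and the second by \eqref{eq:mom}, \eqref{eq:energy} and H\"older's inequality. Then apply \eqref{eq:risk}.
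\end{proof}

Together with \eqref{eq:matern}, this holds for every realized value of a parameter estimate with $\|m\|_\infty\le\mu$ and $s\le\sigma$. Any error bound for such an estimator of $(m,s,\log\ell,\log\nu)$ therefore passes to the computed risk without loss of rate.

\section{Summary}\label{sec:summary}

For Gaussian inputs, smooth forward maps respond to the pointwise mean-square size of a perturbation. For lognormal diffusion this description is exact up to constants: uniformly in the source term, the energy field is a bi-Lipschitz function of the input law in the distance $d_*$. The constants depend only on bounds for the mean and the variance, and these bounds also suffice for well-posedness. The estimates for Mat\'ern parameters, truncation and risk consequently stay uniform for rough and rapidly varying media.

We do not know whether the restriction $\sigma^2<\pi/2$ in Theorem~\ref{thm:strong}(iii) is necessary. It comes from the radius of convergence in \eqref{eq:A} and does not affect the estimates for the energy field or in $W_0^{1,q}(D)$, $q<2$.

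\appendix

\section{Proof of Theorem~\ref{thm:strong}(iii)}\label{app:H1}

Proposition~\ref{prop:expint} with $Y=-(g-m)$ and $\tau=\sigma$ shows that $\E\|\nabla u(g)\|^2\le C(\mu,\sigma)$.

For the stability estimate, assume $\varepsilon>0$. By Lemma~\ref{lem:cont} and Fatou's lemma we may assume that $g$ and $\tilde g$ are constant on the cells $D_1,\dots,D_N$. Write $g=m+\langle h,\xi\rangle$ and $\tilde g=\tilde m+\langle\tilde h,\xi\rangle$ with finitely many $\xi_j$, so that $\|h-\tilde h\|_\infty\le\varepsilon$. We bound the two terms in \eqref{eq:split}.

\paragraph{First term.}
Let $\theta_i$ be the value of $-h$ on $D_i$, and set $b_i=\langle\theta_i,h\rangle$ and $\tilde b_i=\langle\theta_i,\tilde h\rangle$. As in \eqref{eq:CM},
\[
\E\int_D\e^{-g}|w(g)-w(\tilde g)|^2\dd x\le\e^{\mu+\sigma^2/2}\,\E\big\|W_g(\bb)-W_{\tilde g}(\tilde\bb)\big\|^2 .
\]
All convex combinations of $\bb$ and $\tilde\bb$ have size at most $\sigma^2<\pi/2$, and $\bb-\tilde\bb$ has size at most $\sigma\varepsilon$. Lemma~\ref{lem:diag} therefore gives
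\[
\|W_{\tilde g}(\bb)-W_{\tilde g}(\tilde\bb)\|\le A'(\sigma^2)\,\sigma\varepsilon\,\|w(\tilde g)\|.
\]
Now consider the map $S\colon v\mapsto W_v(\bb)$ on $L^\infty(D)$. Perturbing $v$ by $b$ amounts to adding the constant family $(b,\dots,b)$ to $\bb$. Hence Lemma~\ref{lem:diag} also gives $\|S^{(k)}(v)\|\le A^{(k)}(\sigma^2)\|w(v)\|$. Theorem~\ref{thm:smooth} and \eqref{eq:energy} yield
\[
\|W_g(\bb)-W_{\tilde g}(\bb)\|_{L^2(\Omega;\Hc)}\le C(\mu,\sigma)\,\varepsilon .
\]
Together these bound the first term in $L^2(\Omega;\Hc)$ by $C(\mu,\sigma)\varepsilon$.

\paragraph{Second term.}
Choose $\eta>0$, depending only on $\sigma$, with $(\sigma+\eta)\sigma<\pi/2$, and put $Z=\eta(g-\tilde g)/\varepsilon$. Since $Z^2\le\e^Z+\e^{-Z}$,
\[
\big(\e^{-g/2}-\e^{-\tilde g/2}\big)^2\le\frac{\varepsilon^2}{4\eta^2}\big(\e^Z+\e^{-Z}\big)\big(\e^{-g}+\e^{-\tilde g}\big).
\]
Each of the four resulting exponents is jointly Gaussian with $\tilde g$, with mean at most $\mu+\eta$ and standard deviation at most $\sigma+\eta$. Proposition~\ref{prop:expint}, applied to $\tilde g$, bounds the second term in $L^2(\Omega;\Hc)$ by $C(\mu,\sigma)\varepsilon$. \qed

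\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Fix $\lambda\in\Lambda$. Put $\beta=1/2$ if $S_f=w_f$ and $\beta=1$ if $S_f=u_f$. Let $\delta$ be the supremum to be bounded from below; we may assume it is finite.

\paragraph{Step 1: oscillating sources reveal the coefficient.}
Let $r_n(x)=\operatorname{sign}\sin(nx_1)$ and $s_n(x)=\int_0^{x_1}\operatorname{sign}\sin(nt)\dd t$, so that $|s_n|\le\pi/n$. Put $F_n=\sqrt\lambda\,r_ne_1$ and $f_n=-\nabla\cdot F_n$. Then $\|f_n\|_{H^{-1}}\le1$.

Fix a realization $g$ with $\e^{|g|}\in L^1(D)$. For $\psi\in C_c^\infty(D)$, the function $\psi s_n$ is Lipschitz with compact support. By mollification,
\[
\e^{g/2}\nabla(\psi s_n)=\e^{g/2}\psi r_ne_1+\e^{g/2}s_n\nabla\psi\in V_-(g).
\]
The last term tends to zero in $\Hc$, so
\[
\limsup_n\operatorname{dist}\big(\e^{-g/2}F_n,V_-(g)\big)\le\big\|\sqrt\lambda\,\e^{-g/2}-\e^{g/2}\psi\big\|_{L^2}.
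\]
The right-hand side can be made arbitrarily small. Therefore $w_{f_n}(g)-\e^{-g/2}F_n\to0$ in $\Hc$, and
\[
r_ne_1\cdot w_{f_n}(g)\to\sqrt\lambda\,\e^{-g/2},\qquad r_n\partial_1u_{f_n}(g)\to\sqrt\lambda\,\e^{-g}\qquad\text{in }L^1(D).
\]
The maps $y\mapsto r_ne_1\cdot y$ and $v\mapsto r_n\partial_1v$ do not increase the respective distances. The cost $\|y-\tilde y\|_{L^2}^2$ is lower semicontinuous on $L^1\times L^1$, so its optimal transport value is attained and is lower semicontinuous under weak convergence of the marginals. Passing to the limit and taking logarithms, we obtain a coupling $(g,\tilde g)$ of $\Pm$ and $\Qm$, not necessarily Gaussian, with
\begin{equation}\label{eq:expclose}
\E\big\|\e^{-\beta g}-\e^{-\beta\tilde g}\big\|_\lambda^2\le\delta^2 .
\end{equation}
For the second assertion of the proposition, Fatou's lemma gives \eqref{eq:expclose} for the given pair.

\paragraph{Step 2: testing with Gaussian fields.}
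By the mean value theorem, $|g-\tilde g|\le\beta^{-1}L\,|\e^{-\beta g}-\e^{-\beta\tilde g}|$ with $L=\max(\e^{\beta g},\e^{\beta\tilde g})$. Let $\zeta$ be any Gaussian field on the same probability space. Then $\E\zeta(x)^4\le3(\E\zeta(x)^2)^2$, and \eqref{eq:mom} gives $\E L(x)^4\le2\e^{4\mu+8\sigma^2}$. Two applications of the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:test}
|\E\langle\zeta,g-\tilde g\rangle_\lambda|\le K\delta\,\big(\E\|\zeta\|_\lambda^2\big)^{1/2},\qquad K:=4\e^{\mu+2\sigma^2}.
\end{equation}
If the pair is jointly Gaussian, take $\zeta=g-\tilde g$ and then the supremum over $\lambda$. This proves the second assertion. In general, the choice $\zeta=m-\tilde m$ gives $\|m-\tilde m\|_\lambda\le K\delta$.

\paragraph{Step 3: the covariances.}
Project $g-m$ and $\tilde g-\tilde m$ orthogonally onto a finite-dimensional subspace of $L^2(\lambda\dd x)$. Add to both the same independent, centered, nondegenerate Gaussian noise in that subspace. Call the results $X$ and $Y$, with covariances $\Sigma_X$ and $\Sigma_Y$.

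Let $T$ be the positive definite matrix with $T\Sigma_XT=\Sigma_Y$. The coupling $(X,TX)$ has cost $\Delta^2:=\tr\big(\Sigma_X(T-I)^2\big)$. Put $B=(T-I)(T+I)^{-1}$. Since $B$ is symmetric and commutes with $T$,
\[
\E\langle BX+BY,\,Y-X\rangle_\lambda=\tr\big(B(\Sigma_Y-\Sigma_X)\big)=\tr\big(\Sigma_XB(T^2-I)\big)=\Delta^2 .
\]
The vectors $BX$ and $BY$ are each centered Gaussian and lie in the subspace, so $Y-X$ may be replaced by $\tilde g-g$ on the left. Both $B^2$ and $T^2B^2$ are dominated by $(T-I)^2$, so $\E\|BX\|_\lambda^2\le\Delta^2$ and $\E\|BY\|_\lambda^2\le\Delta^2$. Applying \eqref{eq:test} to each gives $\Delta\le2K\delta$.

Let the noise tend to zero and the subspaces exhaust $L^2(\lambda\dd x)$. Restoring the means, we find $d_2^\lambda(\Pm,\Qm)^2\le(K\delta)^2+(2K\delta)^2$. Since $4\sqrt5<9$, Lemma~\ref{lem:minimax} completes the proof. \qed

\end{document}
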